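\documentclass[oneside,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[totalheight=23 true cm, totalwidth=16 true cm]{geometry}

\title{Expansive dynamics on profinite groups in higher rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem*{theoA}{Theorem A}
\newtheorem*{theoB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{ex}[theo]{Example}

\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\s}{\sigma}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\PP}{\mathfrak{P}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
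\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\ent}{\operatorname{ent}}

\begin{document}

\begin{abstract}
We prove a Jordan--H\"older theorem for expansive actions of polycyclic-by-finite groups on profinite groups, and for expansive actions of finitely many commuting endomorphisms. The factors are twisted shifts on finite simple groups and duals of critical modules. The decomposition theorems of Willis and Wibmer for a single map are the cases of rank one. We also show that a $\Z^d$ group shift of completely positive entropy, abelian or not, is a topological factor of the full shift of the same entropy.
\end{abstract}

\maketitle

\section{Introduction}

Let $\s_1,\ldots,\s_d$ be commuting continuous endomorphisms of a profinite group $G$, and put $\s^a=\s_1^{a_1}\cdots\s_d^{a_d}$ for $a\in\N^d$. We call $G$ an \emph{expansive $\N^d$-group} if some open subgroup $U$ satisfies $\bigcap_{a\in\N^d}(\s^a)^{-1}(U)=1$. Here are two families of examples.
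\begin{itemize}
\item[(a)] Let $\p$ be a prime ideal of $\F_p[t_1,\ldots,t_d]$ and let $I$ be a non-zero ideal of $D=\F_p[t_1,\ldots,t_d]/\p$. Take the group $\Hom(I,\F_p)$, with $\s_j$ dual to multiplication by $t_j$. Its \emph{type} is $(p,\p)$ and its \emph{dimension} is the Krull dimension of $D$.
\item[(b)] Let $S$ be a non-abelian finite simple group, $J\subseteq\{1,\ldots,d\}$, $\Lambda$ a subgroup of $\Z^J$ and $\rho\colon\Lambda\to\Aut(S)$ a homomorphism. Let $\Omega=E+\N^J+\Lambda$ with $E\subseteq\Z^J$ finite and non-empty. Take the group
$$\{x\colon\Omega\to S\mid x(a+\lambda)=\rho(\lambda)(x(a))\text{ for all }a\in\Omega,\ \lambda\in\Lambda\},$$
with $\s_j$ the shift in the $j$-th direction for $j\in J$ and the trivial map $x\mapsto 1$ for $j\notin J$. Its \emph{type} is $(S,J,\Lambda,\rho)$, up to isomorphism of the pair $(S,\rho)$, and its \emph{dimension} is the rank of $\Z^J/\Lambda$.
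\end{itemize}
We call the groups isomorphic to one of these \emph{basic}. On a basic group each $\s_j$ is either surjective or trivial. The group is \emph{non-degenerate} if every $\s_j$ is surjective, and \emph{degenerate} otherwise. Our first result (Theorem~\ref{theo:endo}) says that no further building blocks are needed.

\begin{theoA}
Every expansive $\N^d$-group $G$ has a subnormal series
$$G=G_0\supset G_1\supset\ldots\supset G_m=1$$
of closed subgroups stable under $\s_1,\ldots,\s_d$, with basic factors, such that for some $n\leq m$
\begin{itemize}
\item the first $n$ factors are non-degenerate and their dimensions are non-decreasing,
\item the remaining factors are degenerate.
\end{itemize}
The number $n$ and, up to order, the types of the first $n$ factors depend only on $G$. One can achieve $m=n$ if and only if all the $\s_j$ are surjective on $G$.
\end{theoA}

For $d=1$ the infinite basic groups are the full one-sided shifts on finite simple groups, and we recover the main theorem of M.~Wibmer in \cite{Wib20a} (see Remark~\ref{rem:rankone}). For $d\geq2$, full shifts and finite groups do not suffice, and the factors are not unique up to isomorphism (Example~\ref{ex:sharp}). The degenerate factors are not unique even for $d=1$.

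For actions by automorphisms we can also give up commutativity. Let $\Gamma$ be a polycyclic-by-finite group. A \emph{basic $\Gamma$-group} is either coinduced from an action of a subgroup of $\Gamma$ on a non-abelian finite simple group, or dual to a critical $\F_p\Gamma$-module. Two basic $\Gamma$-groups are \emph{isogenous} if they have a common non-trivial quotient. The details, including the definition of dimension, are in Section~\ref{sec:expansive}. We deduce Theorem~A from the case $\Gamma=\Z^d$ of the following result (Theorem~\ref{theo:main}).

\begin{theoB}
Let a polycyclic-by-finite group $\Gamma$ act expansively by continuous automorphisms on a profinite group $G$. Then $G$ has a subnormal series
$$G=G_0\supset G_1\supset\ldots\supset G_n=1$$
of closed $\Gamma$-stable subgroups whose factors are basic and have non-decreasing dimensions. The length $n$ and, up to order, the isogeny classes of all the factors depend only on $G$. The terms at which the dimension jumps also depend only on $G$, and they are normal in $G$.
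\end{theoB}

The structure theory for $\Gamma=\Z$ begins with B.~Kitchens \cite{Kit87}; see also \cite[Section~10]{Sch95}. G.~Willis proved a Jordan--H\"older theorem for one expansive automorphism \cite[Section~6]{Wil14}. Wibmer treated one endomorphism or automorphism in \cite{Wib20a}, and \'etale difference algebraic groups with one operator in \cite{Wib21}. In higher rank, Kitchens and K.~Schmidt \cite{KS89} established the descending chain condition, and M.~Boyle and M.~Schraudner \cite{BS08} compared $\Z^d$ group shifts with full shifts. For abelian $G$, Theorem~B is dual to a version of the classical theory of critical composition series of noetherian modules (cf.\ \cite[Chapter~6]{MR01}). To our knowledge, Theorems~A and~B are new for non-abelian $G$ already for $\N^2$ and $\Z^2$.

The main difficulty is to move factors of small dimension past factors of large dimension. We borrow our strategy from the Jordan--H\"older theorem of P.~Cassidy and M.~Singer for differential algebraic groups \cite{CS11}, whose difference analog is in \cite{Wib20b}. From there come the ideas of defining identity components by dimension, of showing that small normal subgroups are central, and of comparing factors up to isogeny. Two further ingredients are needed here. First, since $\Gamma$ may have exponential growth, we measure size by a homological dimension. Second, inner automorphisms of $G$ need not commute with $\Gamma$. We get around this by proving that periodic points are dense in $G$ (Theorem~\ref{theo:periodic}), which for finitely generated abelian $\Gamma$ is a result of \cite{KS89}.

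We give two applications. Boyle and Schraudner showed that every $\Z^d$ group shift factors topologically onto a full shift of equal entropy. For \emph{abelian} group shifts of completely positive entropy they also obtained a factor map in the opposite direction. We construct a topological factor map in this direction without assuming commutativity (Corollary~\ref{cor:weak}). We also extend Babbitt's decomposition \cite{Bab62} to fields with several commuting endomorphisms.

The article is organized as follows. Section~\ref{sec:expansive} introduces basic groups and dimension. Section~\ref{sec:periodic} deals with periodic points and identity components. Theorem~B is proved in Section~\ref{sec:main} and Theorem~A in Section~\ref{sec:endo}. The last two sections contain the applications.

\section{Expansive $\Gamma$-groups}\label{sec:expansive}

In this section we show that every expansive action can be broken up into basic pieces, for now in no particular order, and we use this to define its dimension.

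Throughout, $\Gamma$ is a polycyclic-by-finite group and $h(\Gamma)$ is its Hirsch length. A \emph{$\Gamma$-group} is a profinite group $G$ with a left action of $\Gamma$ by continuous automorphisms. It is \emph{expansive} if $U_\Gamma:=\bigcap_{\gamma\in\Gamma}\gamma(U)$ is trivial for some open normal subgroup $U$. A \emph{$\Gamma$-subgroup} is a closed $\Gamma$-stable subgroup, a \emph{morphism} is a continuous equivariant homomorphism, and a \emph{quotient} is a quotient by a normal $\Gamma$-subgroup. A \emph{series} is a strictly decreasing finite subnormal series of $\Gamma$-subgroups from $G$ to $1$. By compactness, the isomorphism theorems and the Schreier refinement theorem hold with their usual proofs (cf.\ \cite[Section~3.2]{Wib20a}).

\subsection{Group shifts}

For a finite group $F$, let $\Gamma$ act on $F^\Gamma$ by $(\gamma x)(\eta)=x(\eta\gamma)$. For $\Lambda\leq\Gamma$, let $F^{\Lambda\backslash\Gamma}$ be the $\Gamma$-subgroup of functions that are constant on each coset $\Lambda\eta$. If $U$ is an open normal subgroup of a $\Gamma$-group $G$, then
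\begin{equation}\label{eq:coding}
G\to(G/U)^\Gamma,\qquad g\mapsto(\gamma(g)U)_{\gamma\in\Gamma}
\end{equation}
is a morphism with kernel $U_\Gamma$. So the expansive $\Gamma$-groups are, up to isomorphism, the \emph{group shifts}, i.e., the $\Gamma$-subgroups of the groups $F^\Gamma$.

\begin{lemma}\label{lemma:dcc}
An expansive $\Gamma$-group $G$ satisfies the descending chain condition on $\Gamma$-subgroups. Its $\Gamma$-subgroups and quotients are expansive, and it is expansive for every subgroup of finite index in $\Gamma$.
\end{lemma}
\begin{proof}
The chain condition for $F^\Gamma$ is due to Kitchens and Schmidt \cite[Theorem~4.2]{Sch95}. Let $N$ be a normal $\Gamma$-subgroup. The groups $U_\Gamma$, with $U\supseteq N$ open and normal, form a family that is closed under finite intersections and has intersection $N$. A minimal member therefore equals $N$, so $G/N$ is expansive. The claim on subgroups is clear. For a subgroup of finite index, replace $U$ by the intersection of its images under a set of coset representatives.
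\end{proof}

For a $\Gamma$-group $G$, the group $\Hom(G,\F_p)$ of continuous homomorphisms is a right $\F_p\Gamma$-module via $\chi\gamma=\chi\circ\gamma$. If $G$ is abelian of exponent $p$, this module is the Pontryagin dual $\widehat G$, and $G$ is expansive if and only if $\widehat G$ is finitely generated.

\subsection{The dimension of a module}

Let $R=\F_p\Gamma$. By \cite[Section~6]{BZ08}, $R$ is a noetherian Auslander--Gorenstein ring of injective dimension $h(\Gamma)$, and $\Ext^i_R(\F_p,R)\neq0$ exactly for $i=h(\Gamma)$. For a finitely generated right $R$-module $M\neq0$, put
$$j(M)=\min\{i\mid\Ext^i_R(M,R)\neq0\},\qquad\delta(M)=h(\Gamma)-j(M),$$
and put $\delta(0)=-\infty$. This is the \emph{canonical dimension}. For $M\neq0$ it has the following properties.
\begin{itemize}
\item[(D1)] We have $0\leq\delta(M)\leq h(\Gamma)$, and $\delta(M)=\max\{\delta(N),\delta(M/N)\}$ for every submodule~$N$.
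\item[(D2)] In a descending chain of submodules of $M$, only finitely many successive quotients have dimension $\delta(M)$.
\item[(D3)] If $\Ext^i_R(M,R)=0$ for all $i\neq j(M)$, then all non-zero submodules of $M$ have dimension $\delta(M)$.
\end{itemize}
For (D1) and (D2) see \cite[Proposition~4.5]{Lev92}. Property (D3) is also standard. Indeed, if $N\subseteq M$ and $j(N)>j(M)$, then the duality $\mathrm{R}\Hom_R(-,R)$ sends the inclusion to a morphism from a complex with cohomology in degree $j(M)$ to one with cohomology in higher degrees. This morphism is zero, and hence so is the inclusion.

\begin{lemma}\label{lemma:modules}\mbox{}
\begin{enumerate}
\item The dimension $\delta(M)$ does not change when $\Gamma$ is replaced by a subgroup of finite index.
\item Let $\Lambda\leq\Gamma$, let $W\neq0$ be a finitely generated $\F_p\Lambda$-module and let $M=W\otimes_{\F_p\Lambda}R$. Then $\delta(M)\geq h(\Gamma)-h(\Lambda)$. If $W$ is finite, then every non-zero submodule of $M$ has dimension exactly $h(\Gamma)-h(\Lambda)$.
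\end{enumerate}
\end{lemma}
\begin{proof}
If $\Delta$ has finite index in $\Gamma$, then $R$ is coinduced from $\F_p\Delta$. Therefore $\Ext^i_R(M,R)\simeq\Ext^i_{\F_p\Delta}(M,\F_p\Delta)$ for all $i$, which proves (i).

In (ii) we have $\Ext^i_R(M,R)\simeq\Ext^i_{\F_p\Lambda}(W,R)$. Since $R$ is free over the noetherian ring $\F_p\Lambda$, this is a direct sum of copies of $\Ext^i_{\F_p\Lambda}(W,\F_p\Lambda)$. Hence $j(M)=j(W)\leq h(\Lambda)$. If $W$ is finite, the isomorphism used for (i) lets us compute the last Ext groups over a subgroup of finite index in $\Lambda$ that acts trivially on $W$. So they vanish for $i\neq h(\Lambda)$, and (D3) applies.
\end{proof}

A finitely generated module $M\neq0$ is \emph{critical} if $\delta(M/N)<\delta(M)$ for every submodule $N\neq0$.

\begin{lemma}\label{lemma:critical}
Every finitely generated $R$-module has a finite filtration with critical quotients. The non-zero submodules of a critical module $M$ are critical of dimension $\delta(M)$, and any two of them have non-zero intersection.
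\end{lemma}
\begin{proof}
As $R$ is noetherian, the first claim follows if every non-zero module has a critical submodule. Take a non-zero submodule $M_0$ of least dimension $k$. If it had no critical submodule, there would be an infinite chain $M_0\supset M_1\supset\ldots$ with $\delta(M_i/M_{i+1})=k$ for all $i$, contrary to (D2).

Let $M$ be critical and let $N,N'$ be non-zero submodules. By (D1), they have dimension $\delta(M)$ and are critical. In particular, $N'$ does not embed into $M/N$, so $N\cap N'\neq0$.
\end{proof}

\subsection{Basic groups}

Let $S$ be a non-abelian finite simple group, $\Lambda\leq\Gamma$, and $\rho\colon\Lambda\to\Aut(S)$ a homomorphism. The associated \emph{twisted shift} is
$$T(S,\Lambda,\rho)=\{x\in S^\Gamma\mid x(\lambda\gamma)=\rho(\lambda)(x(\gamma))\text{ for all }\lambda\in\Lambda,\ \gamma\in\Gamma\}.$$
It is a product $\prod_{\omega\in\Omega}S_\omega$ of copies of $S$, one for each coset of $\Lambda$. The group $\Gamma$ permutes these copies transitively, and $\Lambda$ is the stabilizer of one of them. We write $\gamma(S_\omega)=S_{\gamma\omega}$. The closed normal subgroups of such a product are the subproducts. Hence a twisted shift has no normal $\Gamma$-subgroups other than $1$ and itself, and its isomorphism class determines $\Lambda$ up to conjugacy.

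We define the \emph{dimension} of $T(S,\Lambda,\rho)$ to be $h(\Gamma)-h(\Lambda)$. The dimension of an expansive abelian $\Gamma$-group $A$ of prime exponent is $\delta(\widehat A)$.

\begin{defi}
A $\Gamma$-group is \emph{basic} if it is isomorphic to a twisted shift or to the dual of a critical $\F_p\Gamma$-module for some prime $p$. Two basic groups are \emph{isogenous} if they have isomorphic non-trivial quotients. A series is \emph{basic} if all its factors are basic.
\end{defi}

By Lemma~\ref{lemma:critical}, a non-trivial quotient of a basic group is basic of the same dimension, and isogeny is an equivalence relation. For twisted shifts, isogeny is the same as isomorphism.

\begin{ex}\label{ex:Zd}
Let $\Gamma=\Z^d$, so that $R=\F_p[t_1^{\pm1},\ldots,t_d^{\pm1}]$. Then $j(M)$ is the height of the annihilator of $M$, and $\delta(M)$ is the Krull dimension of $M$.

The critical modules are, up to isomorphism, the non-zero ideals of the rings $R/\PP$ with $\PP$ prime. Such an ideal is critical because each proper quotient is annihilated by a non-zero element of $R/\PP$. Conversely, a critical module $M$ contains a copy of some $R/\PP$, with a quotient of smaller dimension. So $M_\PP$ is the field of fractions of $R/\PP$. The kernel of $M\to M_\PP$ meets $R/\PP$ trivially and is therefore zero. Clearing denominators identifies $M$ with an ideal.

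It follows that the abelian isogeny classes correspond to the pairs $(p,\PP)$. In $T(S,\Lambda,\rho)$, the group $\Lambda$ acts on every $S_\omega$ through $\rho$. So the non-abelian classes correspond to the triples $(S,\Lambda,\rho)$, up to isomorphism of $(S,\rho)$.
\end{ex}

\begin{lemma}\label{lemma:simplequotient}
Let $\phi$ be a continuous homomorphism from a $\Gamma$-group $G$ onto a non-abelian finite simple group $S$, and let $\Lambda$ be the stabilizer of $\ker(\phi)$ in $\Gamma$. Then $G$ has a quotient of the form $T(S,\Lambda,\rho)$. The quotient map is $g\mapsto(\phi(\gamma(g)))_{\gamma\in\Gamma}$.
\end{lemma}
\begin{proof}
Define $\rho$ by $\phi\circ\lambda=\rho(\lambda)\circ\phi$. The given map is then a morphism to $T(S,\Lambda,\rho)$. For $\gamma$ in distinct cosets $\Lambda\gamma$, the surjections $\phi\circ\gamma$ have distinct kernels. Finitely many surjections onto non-abelian simple groups with distinct kernels are jointly surjective onto the product. So the image is dense, and it is closed by compactness.
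\end{proof}

\begin{prop}\label{prop:series}
Let $F$ be a finite group and $\Lambda\leq\Gamma$. Every $\Gamma$-subgroup $G$ of $F^{\Lambda\backslash\Gamma}$ has a basic series whose factors have dimension at most $h(\Gamma)-h(\Lambda)$. In particular, every expansive $\Gamma$-group has a basic series.
\end{prop}
\begin{proof}
We use induction on $|F|$. All coordinate projections of $G$ have the same image. So we may assume that $\phi\colon G\to F,\ x\mapsto x(1)$ is surjective and that $F\neq1$. If $F$ has a proper non-trivial normal subgroup $N$, we apply the induction hypothesis to the kernel and the image of $G\to(F/N)^{\Lambda\backslash\Gamma}$.

If $F=\F_p$, then $\widehat G$ is generated by the $\Lambda$-invariant element $\phi$. It is thus a quotient of $\F_p\otimes_{\F_p\Lambda}R$, and Lemmas~\ref{lemma:modules} and~\ref{lemma:critical} give the claim. If $F$ is non-abelian and simple, Lemma~\ref{lemma:simplequotient} shows that $G=T(F,\Lambda',\rho)$ with $\Lambda'\supseteq\Lambda$.
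\end{proof}

\subsection{The dimension of an expansive $\Gamma$-group}

\begin{prop}\label{prop:top}
In any two basic series of an expansive $\Gamma$-group $G\neq1$, the largest dimension $k$ of a factor is the same. Each isogeny class of dimension $k$ occurs equally often in the two series.
\end{prop}
\begin{proof}
Consider a refinement of a basic series. A non-abelian factor is not subdivided. An abelian factor $B$ is subdivided into a non-trivial quotient of $B$, which is isogenous to $B$, and subquotients of a proper $\Gamma$-subgroup of $B$. These subquotients have smaller dimension than $B$, because $\widehat B$ is critical. So refining changes neither the largest dimension nor the isogeny classes that occur in this dimension, counted with multiplicity. Now apply the Schreier refinement theorem.
\end{proof}

We call this number $k$ the \emph{dimension} $\dim G$, and we put $\dim 1=-\infty$. By (D1), this agrees with the earlier definitions.

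\begin{lemma}\label{lemma:dim}
Let $G$ be an expansive $\Gamma$-group.
\begin{enumerate}
\item If $N$ is a normal $\Gamma$-subgroup, then $\dim G=\max\{\dim N,\dim G/N\}$.
\item The dimension does not change when the action is composed with an automorphism of $\Gamma$ or restricted to a subgroup of finite index.
\item If $U$ is an open normal subgroup of $G$ with stabilizer $\Lambda\leq\Gamma$, then $\dim G/U_\Gamma\leq h(\Gamma)-h(\Lambda)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), concatenate basic series of $G/N$ and $N$.

The first claim in (ii) is clear, and by (i) it suffices to check the second for basic groups. The abelian case is Lemma~\ref{lemma:modules}~(i). On restriction to a subgroup $\Delta$ of finite index, $T(S,\Lambda,\rho)$ becomes a finite product of twisted shifts, by Lemma~\ref{lemma:simplequotient}. Their stabilizers $\Delta\cap\gamma\Lambda\gamma^{-1}$ have Hirsch length $h(\Lambda)$.

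For (iii), let $\Lambda_0$ be the kernel of the action of $\Lambda$ on the finite group $G/U$. Then $h(\Lambda_0)=h(\Lambda)$, and the image of \eqref{eq:coding} lies in $(G/U)^{\Lambda_0\backslash\Gamma}$. Now use Proposition~\ref{prop:series}.
\end{proof}

\section{Periodic points and identity components}\label{sec:periodic}

We now attach to an expansive $\Gamma$-group one identity component for each dimension. To see that these components behave well on normal subgroups, we first need a good supply of periodic points.

\subsection{Periodic points}

A point is \emph{periodic} if its orbit is finite. We use two classical theorems on polycyclic-by-finite groups $\Delta$, both of which can be found in \cite{LR04}. By a theorem of Mal'cev, every subgroup of $\Delta$ is closed in the profinite topology. By a theorem of Jategaonkar \cite{Jat74} and Roseblade \cite{Ros76}, the submodules of finite index in a finitely generated $\Z\Delta$-module have intersection zero.

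\begin{theo}\label{theo:periodic}
The periodic points of an expansive $\Gamma$-group $G$ are dense in $G$.
\end{theo}
\begin{proof}
Let $\Delta$ be a subgroup of finite index in $\Gamma$. Call an action of $\Delta$ on the space $G$ \emph{affine} if it has the form $\gamma*g=c(\gamma)\gamma(g)$ for a map $c\colon\Delta\to G$. We prove that every such action has dense periodic points. (For abelian groups, the link between periodic points and cocycles on subgroups of finite index is studied in \cite{Bha17}.)

Suppose this holds for a normal $\Gamma$-subgroup $N$ and for $G/N$. An affine action on $G$ induces one on $G/N$. So a non-empty open subset of $G$ meets a coset $gN$ that is stable under a subgroup $\Delta'$ of finite index. The bijection $N\to gN,\ x\mapsto gx$ turns the action of $\Delta'$ on $gN$ into an affine action on $N$. Hence the open set contains a periodic point. By Proposition~\ref{prop:series}, we may therefore assume that $G$ is basic.

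Let $G$ be abelian of exponent $p$, written additively. Then $\Delta$ acts by automorphisms on $G\times\F_p$ via $\gamma(g,t)=(\gamma(g)+tc(\gamma),t)$, and the dual module is finitely generated. By the Jategaonkar--Roseblade theorem and duality, the union of the finite $\Delta$-subgroups is dense. So periodic points are dense in the open subset $G\times\{1\}$, which carries the given affine action.

Let $G=\prod_{\omega\in\Omega}S_\omega$ be a twisted shift. The affine action is obtained coordinatewise from the action of $\Delta$ on the disjoint union $Y=\bigsqcup_\omega S_\omega$ given by $\gamma*y=c(\gamma)_{\gamma\omega}\gamma(y)$ for $y\in S_\omega$. Let $\Omega_0\subseteq\Omega$ be a finite set that meets every $\Delta$-orbit. For $y\neq y'$ in $Y$, the set $\{\gamma\mid\gamma*y=y'\}$ is empty or a coset that does not contain $1$. By Mal'cev's theorem, there is thus a normal subgroup $\Delta'$ of finite index in $\Delta$ such that distinct points of $\bigsqcup_{\omega\in\Omega_0}S_\omega$ lie in distinct $\Delta'$-orbits.

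It follows that the elements of $\Omega_0$ lie in distinct $\Delta'$-orbits, and that the stabilizer in $\Delta'$ of any $\omega\in\Omega_0$ fixes $S_\omega\subseteq Y$ pointwise. As $\Delta'$ is normal, the second property holds for all $\omega\in\Omega$. Enlarge $\Omega_0$ to a set of representatives of the $\Delta'$-orbits. Every choice of coordinates at these representatives extends to a $\Delta'$-fixed point of $G$. So there are periodic points with arbitrary coordinates on $\Omega_0$.
\end{proof}

\subsection{The identity components}

Let $G$ be an expansive $\Gamma$-group and $k\in\N$. Suppose that $G/N_1$ and $G/N_2$ are quotients of dimension less than $k$. Then so is $G/(N_1\cap N_2)$, by Lemma~\ref{lemma:dim}~(i), because $N_1/(N_1\cap N_2)$ is isomorphic to a normal $\Gamma$-subgroup of $G/N_2$. Together with the descending chain condition, this justifies the following definition.

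\begin{defi}
The \emph{$k$-th identity component} $G^{(k)}$ is the smallest normal $\Gamma$-subgroup of $G$ with $\dim G/G^{(k)}<k$. We call $G$ \emph{$k$-connected} if $G^{(k)}=G$.
\end{defi}

\begin{lemma}\label{lemma:components}
Let $N$ be a normal $\Gamma$-subgroup of an expansive $\Gamma$-group $G$.
\begin{enumerate}
\item The group $G^{(k)}$ does not change when $\Gamma$ is replaced by a subgroup of finite index.
\item The group $N^{(k)}$ is normal in $G$.
\item If $\dim G/N<k$, then $N^{(k)}=G^{(k)}$. In particular, $G^{(k)}$ is $k$-connected.
\item Basic groups of dimension at least $k$ are $k$-connected. Quotients and extensions of $k$-connected groups are $k$-connected.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i) it suffices to treat a normal subgroup $\Delta$ of finite index. Let $H$ be the $k$-th identity component for $\Delta$. By Lemma~\ref{lemma:dim}~(ii) we have $H\subseteq G^{(k)}$. For $\gamma\in\Gamma$, the $\Delta$-group $G/\gamma(H)$ is obtained from $G/H$ by composing the action with an automorphism of $\Delta$. It therefore has dimension less than $k$, and so $H\subseteq\gamma(H)$. Hence $H$ is $\Gamma$-stable, and Lemma~\ref{lemma:dim}~(ii) gives $G^{(k)}\subseteq H$.

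For (ii), let $g\in G$ be periodic. Conjugation by $g$ is an automorphism of $N$ that commutes with a subgroup of finite index in $\Gamma$. By (i), it preserves $N^{(k)}$. The normalizer of $N^{(k)}$ is closed, so it equals $G$ by Theorem~\ref{theo:periodic}.

In (iii) we have $G^{(k)}\subseteq N$ and $\dim N/G^{(k)}<k$, so $N^{(k)}\subseteq G^{(k)}$. By (ii), we can form $G/N^{(k)}$. This group has dimension less than $k$, which gives the other inclusion.

In (iv), only the claim on extensions needs an argument. Let $N$ and $G/N$ be $k$-connected and let $Q$ be a quotient of $G$ with $\dim Q<k$. The image of $N$ is normal in $Q$, so it has dimension less than $k$ and is trivial. Thus $Q$ is a quotient of $G/N$, and $Q=1$.
\end{proof}

\section{The decomposition theorem}\label{sec:main}

The key to Theorem~B is that a $k$-connected group is basic as soon as it is basic of dimension $k$ modulo a subgroup of smaller dimension. We reach this in three steps. For subgroups $H,H'$ of $G$, we write $[H,H']$ for the closed subgroup generated by the commutators.

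\begin{lemma}\label{lemma:commutator}
Let $G$ be a $k$-connected expansive $\Gamma$-group and let $Z$ be a central $\Gamma$-subgroup with $\dim Z<k$.
\begin{enumerate}
\item A continuous homomorphism $G\to Z$ that commutes with a subgroup of finite index in $\Gamma$ is trivial.
\item A $\Gamma$-subgroup $H$ with $[G,H]\subseteq Z$ is central.
\end{enumerate}
\end{lemma}
\begin{proof}
For the subgroup of finite index, $G$ is still $k$-connected, and the image of the homomorphism has dimension at most $\dim Z$ (Lemmas~\ref{lemma:dim} and~\ref{lemma:components}). This proves (i). For a periodic $x\in H$, part (i) applies to $g\mapsto[g,x]$, so $x$ is central. These $x$ are dense in $H$ by Theorem~\ref{theo:periodic}.
\end{proof}

\begin{prop}\label{prop:central}
In a $k$-connected expansive $\Gamma$-group $G$, every normal $\Gamma$-subgroup $K$ with $\dim K<k$ is central.
\end{prop}
\begin{proof}
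Put $N=[G,K]$, so that $\dim N<k$. In $G/[G,N]$ the image of $N$ is central. By Lemma~\ref{lemma:commutator}, the image of $K$ is central too. Hence $N=[G,N]$.

Suppose that $N\neq1$. Choose $V$ maximal among the proper open subgroups of $N$ that are normal in $G$. Let $U$ be the kernel of the conjugation action of $G$ on the finite group $N/V$, and let $\Lambda$ be the stabilizer of $U$ in $\Gamma$. Since $N=[G,N]$, we have $U\neq G$. So Lemma~\ref{lemma:dim}~(iii) gives
$$k\leq\dim G/U_\Gamma\leq h(\Gamma)-h(\Lambda).$$
We obtain a contradiction by showing that $\dim N\geq h(\Gamma)-h(\Lambda)$. As $N/V$ is a finite minimal normal subgroup of $G/V$, it is a power of a simple group $S$.

Assume that $S$ is non-abelian. Let $\phi\colon N\to S$ be the projection onto one factor of $N/V$, and let $\Lambda'$ be the stabilizer of $\ker(\phi)$. By maximality, $V$ is the intersection of the $G$-conjugates of $\ker(\phi)$. So $\Lambda'$ stabilizes $V$ and hence $U$, i.e., $\Lambda'\subseteq\Lambda$. Lemma~\ref{lemma:simplequotient} now gives $\dim N\geq h(\Gamma)-h(\Lambda')\geq h(\Gamma)-h(\Lambda)$.

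Assume that $S=\F_p$. The module $M=\Hom(N,\F_p)$ is dual to a quotient of $N$, so it is finitely generated and $\delta(M)\leq\dim N$. The group $G$ acts on $M$ by conjugation, and $W_0=\Hom(N/V,\F_p)$ is a simple $G$-submodule on which $G$ acts with kernel $U$. For $\gamma\in\Gamma$, the subspace $W_0\gamma$ is a simple $G$-submodule with kernel $\gamma^{-1}(U)$.

Let $W=\sum_{\lambda\in\Lambda}W_0\lambda$. Then $W\gamma$ is a sum of simple $G$-modules with kernel $\gamma^{-1}(U)$. These kernels are distinct for distinct cosets $\Lambda\gamma$. So the corresponding modules $W\gamma$ have no simple constituents in common, and their sum is direct. In other words, $W\otimes_{\F_p\Lambda}\F_p\Gamma$ embeds into $M$. Lemma~\ref{lemma:modules} yields $\delta(M)\geq h(\Gamma)-h(\Lambda)$, as required.
\end{proof}

\begin{prop}\label{prop:lift}
Let $G$ be a $k$-connected expansive $\Gamma$-group and let $K$ be a normal $\Gamma$-subgroup with $\dim K<k$. If $G/K$ is basic of dimension $k$, then so is $G$.
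\end{prop}
\begin{proof}
By Proposition~\ref{prop:central}, $K$ is central.

First let $G/K$ be abelian of exponent $p$. Lemma~\ref{lemma:commutator}~(ii) shows that $G$ is abelian. Part (i) of that lemma, applied to $g\mapsto g^p$, shows that $G$ has exponent $p$. The module $M=\widehat G$ has dimension $k$ and contains the critical module $M_0=\widehat{G/K}$, with $\delta(M/M_0)<k$. Let $N\neq0$ be a submodule of $M$. Since $G$ is $k$-connected, $\delta(N)=k$, and so $N\cap M_0\neq0$. Therefore
$$\delta(M/N)\leq\max\{\delta(M/M_0),\,\delta(M_0/(N\cap M_0))\}<k.$$
Thus $M$ is critical.

Now let $G/K=T(S,\Lambda,\rho)=\prod_\omega S_\omega$. We show that $K=1$. Let $P_\omega$ be the commutator subgroup of the preimage of $S_\omega$ in $G$. This preimage has a center of finite index, so $P_\omega$ is finite by Schur's theorem. The preimage equals $P_\omega K$, so $P_\omega$ is perfect. For $\omega\neq\omega'$ and $y\in P_{\omega'}$, the map $x\mapsto[x,y]$ is a homomorphism from $P_\omega$ to the abelian group $K$, and so it is trivial. Thus the $P_\omega$ are pairwise commuting normal subgroups of $G$.

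Let $U$ be an open normal subgroup of $G$. The non-trivial images of the $P_\omega$ in $G/U$ are non-abelian and commute with each other, so they are pairwise distinct. Hence $P_\omega\subseteq U$ for almost all $\omega$. Multiplication therefore defines a morphism of $\Gamma$-groups $\mu\colon\prod_\omega P_\omega\to G$. Its image $P$ is normal and satisfies $PK=G$. So $G/P$ is a quotient of $K$, and $k$-connectedness forces $P=G$.

It follows that $K=\mu(\prod_\omega Z_\omega)$, where $Z_\omega=P_\omega\cap K$. If $K\neq1$, there is a prime $p$ with
$$0\neq\Hom(K,\F_p)\subseteq\bigoplus_\omega\Hom(Z_\omega,\F_p).$$
The module on the right is induced from a finite $\F_p\Lambda$-module. By Lemma~\ref{lemma:modules}, $\Hom(K,\F_p)$ has dimension $h(\Gamma)-h(\Lambda)=k$. This contradicts $\dim K<k$.
\end{proof}

Call a basic series $G=G_0\supset\ldots\supset G_n=1$ \emph{ordered} if $\dim G_i/G_{i+1}$ is non-decreasing in $i$. We can now prove Theorem~B.

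\begin{theo}\label{theo:main}
Let $G$ be an expansive $\Gamma$-group.
\begin{enumerate}
\item $G$ has an ordered basic series.
\item If an ordered basic series has exactly $i$ factors of dimension less than $k$, then $G_i=G^{(k)}$.
\item Each isogeny class occurs equally often in all ordered basic series of $G$. It occurs at least that often in every basic series of $G$.
\end{enumerate}
\end{theo}
\begin{proof}
For (i), let $G\neq1$. By Proposition~\ref{prop:series}, every non-trivial quotient of $G$ has a basic quotient. Choose a basic quotient $G/N$ of least possible dimension $k$. Then $G$ is $k$-connected. By Lemma~\ref{lemma:components}, the group $G_1=N^{(k)}$ is $k$-connected and normal in $G$. Proposition~\ref{prop:lift}, applied to $G/G_1$ and $N/G_1$, shows that $G/G_1$ is basic of dimension $k$.

If $G_1\neq1$, we repeat this step with $G_1$. The next factor has dimension at least $k$, because $G_1$ is $k$-connected. The process stops by the descending chain condition.

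For (ii), repeated use of Lemma~\ref{lemma:components}~(iii) gives $G^{(k)}=G_1^{(k)}=\ldots=G_i^{(k)}$. The last group is $G_i$ by Lemma~\ref{lemma:components}~(iv).

For (iii), fix an isogeny class of dimension $k$ and put $Q=G/G^{(k+1)}$. Since $\dim Q\leq k$, Proposition~\ref{prop:top} shows that the class occurs the same number of times, say $\nu$, in all basic series of $Q$. By (ii), it occurs exactly $\nu$ times in an ordered basic series of $G$. Now take any basic series of $G$, map it to $Q$ and delete repetitions. Each remaining factor is a non-trivial quotient of the corresponding original factor, so it is basic and isogenous to it. Hence the class occurs at least $\nu$ times in the original series.
\end{proof}

As a consequence, we can list the groups that are almost simple in the sense analogous to \cite{CS11}.

\begin{cor}
An expansive $\Gamma$-group $G\neq1$ is basic if and only if every proper normal $\Gamma$-subgroup has smaller dimension than $G$.
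\end{cor}
\begin{proof}
Basic groups clearly have this property. If an ordered basic series of $G$ has length at least two, then $\dim G_1=\dim G$.
\end{proof}

\begin{ex}\label{ex:sharp}
Let $\Gamma=\Z^2$, $R=\F_2[t_1^{\pm1},t_2^{\pm1}]$ and $\mathfrak m=(t_1-1,t_2-1)$. Then $\widehat R$ is the full shift on $\F_2$, and $\widehat{\mathfrak m}$ is its quotient by the constant functions. The module $\mathfrak m$ is torsion-free of rank one, and each of its free submodules has infinite index. So $\widehat{\mathfrak m}$ has no series whose factors are full shifts and finite groups.

The exact sequence $0\to R\to R^2\to\mathfrak m\to0$ shows that $\widehat R\times\widehat R$ has an ordered basic series with a factor $\widehat{\mathfrak m}\not\simeq\widehat R$. So isogeny cannot be replaced by isomorphism in Theorem~\ref{theo:main}.

The ordering is also needed. The dual of $R/(1+t_1+t_2)$ is a basic subgroup of $\widehat R$ of dimension one, and the quotient is isomorphic to $\widehat R$. So the basic group $\widehat R$ has a basic series with two infinite factors.

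All of this remains true for $\N^2$, with $\F_2[t_1,t_2]$ in place of $R$.
\end{ex}

\section{Commuting endomorphisms}\label{sec:endo}

In this section we deduce Theorem~A. We use the natural extension $G\rightsquigarrow G^*$, which serves in \cite[Section~6]{Wib20a} to pass in the opposite direction. Subgroups, quotients and series of $\N^d$-groups are defined as for $\Gamma$-groups, where ``stable'' means $\s_j(H)\subseteq H$ for all $j$. We put $\tau=\s_1\cdots\s_d$.

The following lemma is proved by a standard Gr\"obner basis argument. See \cite{McG25} for related finiteness results on partial difference algebraic groups.

\begin{lemma}\label{lemma:dccN}
An expansive $\N^d$-group satisfies the descending chain condition on $\N^d$-subgroups. Its $\N^d$-subgroups and quotients are expansive.
\end{lemma}
\begin{proof}
As in \eqref{eq:coding}, the group embeds into $F^{\N^d}$ for a finite group $F$. Order $\N^d$ by total degree and then lexicographically. For an $\N^d$-subgroup $H$, put
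$$H(a)=\{x(a)\mid x\in H,\ x(b)=1\text{ for all }b<a\}.$$
The restriction of $H$ to the finite set $\{b\mid b\leq a\}$ has order $\prod_{b\leq a}|H(b)|$. So if $H'\subseteq H$ and $H'(a)=H(a)$ for all $a$, then $H'=H$.

Applying $\s^c$ shows that $H(a+c)\subseteq H(a)$. Hence, for each $f\in F$, the set $\{a\mid f\notin H(a)\}$ is stable under addition of $\N^d$. These sets increase along a descending chain of subgroups, and they stabilize by Dickson's lemma. This proves the chain condition. The rest follows as in Lemma~\ref{lemma:dcc}, with $\bigcap_a(\s^a)^{-1}(U)$ in place of $U_\Gamma$.
\end{proof}

For an expansive $\N^d$-group $G$, let
$$G^*=\{(g_0,g_1,\ldots)\in G^\N\mid\tau(g_{i+1})=g_i\text{ for all }i\},$$
and let $\pi\colon G^*\to G$ be the projection to $g_0$. The $\s_j$ act coordinatewise on $G^*$. Their product has the inverse $(g_0,g_1,\ldots)\mapsto(g_1,g_2,\ldots)$, so $G^*$ is a $\Z^d$-group.

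\begin{lemma}\label{lemma:natural}\mbox{}
\begin{enumerate}
\item The $\Z^d$-group $G^*$ is expansive, and $(G/N)^*\simeq G^*/N^*$ for every normal $\N^d$-subgroup~$N$.
\item We have $\pi(G^*)=\tau^r(G)$ for all large $r$.
\item Every $\Z^d$-subgroup $H$ of $G^*$ satisfies $H=\pi(H)^*$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $U$ witnesses that $G$ is expansive, then $\pi^{-1}(U)$ does so for $G^*$. Projective limits of compact groups are exact. This proves (i).

By Lemma~\ref{lemma:dccN}, the chain $\tau^r(G)$ stabilizes. Its eventual value contains $\pi(G^*)$, and $\tau$ is surjective on it. This gives (ii).

In (iii), we have $H\subseteq\pi(H)^*$ because the $i$-th coordinate of $G^*$ is $\pi\tau^{-i}$. Conversely, let $x=(g_i)\in\pi(H)^*$ and choose $y_i\in H$ with $\pi(y_i)=g_i$. Then $\tau^i(y_i)\in H$ agrees with $x$ in the coordinates $0,\ldots,i$. As $H$ is closed, $x\in H$.
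\end{proof}

Recall that basic $\N^d$-groups, their types and their dimensions were defined in (a) and (b) of the introduction. They are non-degenerate when $\p$ contains no $t_j$, respectively when $J=\{1,\ldots,d\}$.

\begin{lemma}\label{lemma:descent}
Let $Q$ be an expansive $\N^d$-group on which $\tau$ is surjective. Then $Q$ is basic if and only if $Q^*$ is a basic $\Z^d$-group, and in this case their dimensions agree. Two non-degenerate basic $\N^d$-groups have the same type if and only if their natural extensions are isogenous.
\end{lemma}
\begin{proof}
Let $R_+=\F_p[t_1,\ldots,t_d]$ and $R=\F_p[t_1^{\pm1},\ldots,t_d^{\pm1}]$. If $Q$ is as in (a), then $Q^*$ is dual to the localization $I\otimes_{R_+}R$, which is a non-zero ideal of the domain $R/\p R$. If $Q$ is as in (b), then $Q^*\simeq T(S,\Lambda,\rho)$, because the sets $\Omega-(i,\ldots,i)$ exhaust $\Z^d$. By Example~\ref{ex:Zd}, this proves one implication and the claims on dimensions and types.

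Conversely, let $Q^*$ be basic. The map $\pi\colon Q^*\to Q$ is surjective. Suppose that $Q^*$ is dual to an ideal of $R/\PP$, and put $\p=\PP\cap R_+$. Then $\widehat Q$ is a non-zero $R_+$-submodule of $R/\PP$, and it is finitely generated because $Q$ is expansive. Multiplication by a suitable monomial identifies it with an ideal of $R_+/\p$.

Suppose that $Q^*=T(S,\Lambda,\rho)$. The closed normal subgroup $\ker(\pi)$ consists of the functions that are trivial on some non-empty $\Lambda$-invariant set $\Omega\subseteq\Z^d$. So $Q$ is the group of restrictions to $\Omega$. As $\ker(\pi)$ is stable under the $\s_j$, we have $\Omega+\N^d=\Omega$. As $Q$ is expansive, there is a finite set $E\subseteq\Omega$ such that an element of $Q$ that is trivial on $E+\N^d$ is trivial. This means that $\Omega=E+\N^d+\Lambda$.
\end{proof}

\begin{theo}\label{theo:endo}
Every expansive $\N^d$-group $G$ has a series $G=G_0\supset\ldots\supset G_m=1$ with basic factors, of which the first $n$ are non-degenerate with non-decreasing dimensions and the others are degenerate. One can achieve $m=n$ if and only if $\tau$ is surjective. Moreover:
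\begin{enumerate}
\item The number $n$ and the types of the first $n$ factors, up to order, are the same for all such series.
\item Let $i(k)$ be the number of non-degenerate factors of dimension less than $k$. The eventual image of $G_{i(k)}$ under the powers of $\tau$ is the same for all such series, and so is the group $G_{i(1)}$ itself.
\item The series can be chosen so that all $G_{i(k)}$ are normal in $G$.
\end{enumerate}
\end{theo}
\begin{proof}
We prove existence by induction on $d$. For $d=0$, the group $G$ is finite and we take a composition series.

Let $d\geq1$. Choose an ordered basic series $G^*=H_0\supset\ldots\supset H_n=1$, and choose $r$ minimal with $\tau^r(G)=\pi(G^*)$. The groups $\pi(H_i)$ form a subnormal series of $\tau^r(G)$, and $\tau$ is surjective on each of them. By Lemma~\ref{lemma:natural}, the natural extension of $\pi(H_i)/\pi(H_{i+1})$ is $H_i/H_{i+1}$. So, by Lemma~\ref{lemma:descent}, these factors are basic and non-degenerate, with non-decreasing dimensions.

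For $i\leq n$, let $G_i$ be the preimage of $\pi(H_i)$ under the surjective morphism $\tau^r\colon G\to\tau^r(G)$. These groups have the same factors, and $G_n=\ker(\tau^r)$. Claim (iii) holds by Theorem~\ref{theo:main}~(ii). If $\tau$ is surjective, then $r=0$ and $G_n=1$. Conversely, if $\tau$ is surjective on all factors of a series, then it is surjective on $G$.

It remains to subdivide $G_n$. Choose $0=a_0,a_1,\ldots,a_s=(r,\ldots,r)$ in $\N^d$ such that each $a_{l+1}-a_l$ is a standard basis vector. The groups $N_l=\ker(\s^{a_l})$ are normal $\N^d$-subgroups that ascend from $1$ to $G_n$. On each $N_{l+1}/N_l$ some $\s_j$ is trivial, so this group is expansive for the other $d-1$ endomorphisms. By induction it has a series with basic $\N^{d-1}$-groups as factors. With $\s_j$ acting trivially, these are degenerate basic $\N^d$-groups.

Now take any series as in the theorem. Degenerate factors have trivial natural extension. So $G_n^*=1$, and $G_0^*\supset\ldots\supset G_n^*$ is an ordered basic series of $G^*$ by Lemmas~\ref{lemma:natural} and~\ref{lemma:descent}. Claim (i) follows from Theorem~\ref{theo:main} and Lemma~\ref{lemma:descent}. We also obtain $G_{i(k)}^*=(G^*)^{(k)}$, and hence $\tau^l(G_{i(k)})=\pi((G^*)^{(k)})$ for large $l$.

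Finally, the first $i(1)$ factors are finite and $\tau$ is surjective on them, so it is injective on them. This gives $\tau^{-1}(G_{i(1)})=G_{i(1)}$. Therefore $G_{i(1)}$ is the preimage of $\pi((G^*)^{(1)})$ under $\tau^l$ for all large $l$, which completes the proof of (ii).
\end{proof}

\begin{rem}\label{rem:rankone}
Let $d=1$. Non-zero ideals of $\F_p[t]$ are free of rank one, and the sets $E+\N$ are half-lines. So the basic groups of dimension one are the full shifts $S^\N$ with $S$ finite and simple, and the type records the isomorphism class of $S$. All other basic groups are finite.

Thus $G/G_{i(1)}$ is finite with $\s_1$ bijective, the factors between $G_{i(1)}$ and $G_n$ are full shifts on simple groups, and $G_n$ is finite and annihilated by a power of $\s_1$. This is a series as in \cite[Theorem~A]{Wib20a}. Conversely, any series as in that theorem can be refined to one of ours by subdividing its two finite factors. So the uniqueness statements made there follow from (i) and (ii).

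The degenerate factors are not invariants. For every $r$, the subgroup $\ker(\s_1^r)\simeq S^r$ of $S^\N$ has quotient $S^\N$, which gives a series with $n=1$ and $m=r+1$.
\end{rem}

\section{Topological factors of full shifts}

In this section $\Gamma=\Z^d$ with $d\geq1$. We write $\s^a$ for the action of $a\in\Z^d$ and $\ent$ for topological entropy. A \emph{topological factor} is the image under a continuous equivariant map, which need not be a homomorphism. We use the addition formula $\ent(G)=\ent(N)+\ent(G/N)$ for normal $\Z^d$-subgroups \cite[Theorem~14.1]{Sch95}.

Let $R=\F_p[t_1^{\pm1},\ldots,t_d^{\pm1}]$. A basic group of dimension $d$ is either a full shift $S^{\Z^d}$ with $S$ non-abelian, or the dual of a non-zero ideal $I$ of $R$, in which case we put $S=\F_p$. We call $S$ its \emph{alphabet}. In both cases the entropy is $\log|S|$; in the second case this holds because $I$ lies between two free modules of rank one.

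Basic groups of smaller dimension have entropy zero. Indeed, on a twisted shift with $\Lambda\neq0$ the infinite group $\ker(\rho)$ acts trivially. In the abelian case, the group is a subquotient of the dual of $R/fR$ for some $f\neq0$, and this dual has entropy zero by the addition formula.

The next lemma uses finitely supported points, i.e., homoclinic points. Their relation to entropy is well known; see \cite{LS99}, \cite[Section~2]{BS08} and \cite[Section~2.3]{ST19}. Summing their translates is a standard construction in the abelian case.

\begin{lemma}\label{lemma:cover}
Let $H$ be an expansive $\Z^d$-group and let $H/K$ be a basic quotient of dimension $d$ with alphabet $S$. There is a continuous equivariant map $\Phi\colon S^{\Z^d}\to H$ whose composition $\overline\Phi$ with $H\to H/K$ is surjective.
\end{lemma}
\begin{proof}
Let $H\subseteq F^{\Z^d}$. We first find a finitely supported element of $H\smallsetminus K$. By the descending chain condition, there is an $s$ such that membership in $H$ can be tested on the translates of $[0,s]^d$. Let $C=[1,l]^d$ and $C'=[1-s,l+s]^d$. In the group of restrictions of $H$ to $C'$, those that are trivial on $C'\smallsetminus C$ form a subgroup of index at most $|F|^{|C'\smallsetminus C|}$. Extended by $1$, each of them lies in $H$, because every translate of $[0,s]^d$ lies in $C'$ or misses $C$.

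So at least $\exp(\ent(H)l^d-o(l^d))$ elements of $H$ are supported in $C$. At most $\exp(\ent(K)l^d+o(l^d))$ elements of $K$ are supported in $C$. As $\ent(H)>\ent(K)$, the required element $x$ exists.

Next we choose finitely supported elements $x_u\in H$ for $u\in S$, taking $1$ for the identity of $S$. If $S=\F_p$, let $x_u=x^u$ for $u=0,\ldots,p-1$. If $S$ is non-abelian, the finitely supported elements of $H$ map onto a non-trivial, normal, shift-invariant subgroup of $H/K=S^{\Z^d}$. Taking commutators shows that this subgroup contains the copy of $S$ at the origin. Let $x_u$ be a finitely supported lift of the element $u$ of this copy. Put
$$\Phi(c)=\prod_{a\in\Z^d}\s^{-a}(x_{c(a)}),$$
with the product taken in lexicographic order. Each coordinate involves only finitely many factors, so $\Phi$ is well defined and continuous, with values in the closed subgroup $H$. It is equivariant because the order is invariant under translation.

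If $S$ is non-abelian, then $\overline\Phi$ is the identity. If $S=\F_p$, then $\overline\Phi$ is a non-zero morphism $\widehat R\to\widehat I$. Its dual $I\to R$ is a non-zero map between torsion-free modules of rank one, so it is injective. Hence $\overline\Phi$ is surjective.
\end{proof}

\begin{theo}\label{theo:factor}
Let $G$ be an expansive $\Z^d$-group, and let $S_1,\ldots,S_r$ be the alphabets of the factors of dimension $d$ in an ordered basic series. Then $\ent(G)=\log|S_1\times\ldots\times S_r|$, and $G^{(d)}$ is a topological factor of the full shift on $S_1\times\ldots\times S_r$.
\end{theo}
\begin{proof}
The first claim follows from the addition formula. By Theorem~\ref{theo:main}, the factors of dimension $d$ come from a series $G^{(d)}=H_0\supset\ldots\supset H_r=1$. Let $\Phi_i\colon S_i^{\Z^d}\to H_{i-1}$ be the map that Lemma~\ref{lemma:cover} provides for $H_{i-1}/H_i$. Every element of $H_{i-1}$ has the form $\Phi_i(c)y$ with $y\in H_i$. So $(c_1,\ldots,c_r)\mapsto\Phi_1(c_1)\cdots\Phi_r(c_r)$ is a continuous equivariant map onto $G^{(d)}$.
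\end{proof}

\begin{cor}\label{cor:weak}
Let $G$ be a $\Z^d$ group shift of completely positive entropy. Then $G$ and the full shift of the same entropy are topological factors of each other.
\end{cor}
\begin{proof}
The quotient $G/G^{(d)}$ has entropy zero, so it is trivial. Theorem~\ref{theo:factor} gives one factor map. The other exists for every $\Z^d$ group shift by \cite[Section~3]{BS08}.
\end{proof}

\section{Babbitt's decomposition for partial difference fields}

We finally translate Theorem~A into field theory. The translation is the one used for $d=1$ in \cite[Section~7]{Wib20a}.

Let $L/K$ be a Galois extension with group $G$, and let $\s_1,\ldots,\s_d$ be commuting endomorphisms of the field $L$ that map $K$ into itself. Since $\s_j(L)$ is normal over $\s_j(K)$, every $g\in G$ maps $\s_j(L)$ onto itself. So $\s_j(g)=\s_j^{-1}\circ g\circ\s_j$ defines commuting endomorphisms of $G$. For $x\in L$ and $a\in\N^d$,
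\begin{equation}\label{eq:galois}
\s^a(g)\text{ fixes }x\quad\Longleftrightarrow\quad g\text{ fixes }\s^a(x).
\end{equation}
This shows that the $\s_j$ are continuous on $G$, and that a closed subgroup is stable if and only if its fixed field is stable.

\begin{theo}
Assume that $L$ is generated over $K$ by $\bigcup_{a\in\N^d}\s^a(A)$ for a finite set $A$. Then there is a tower
$$K=L_0\subset L_1\subset\ldots\subset L_m=L$$
of fields stable under $\s_1,\ldots,\s_d$, in which each $L_{i+1}/L_i$ is Galois with a basic $\N^d$-group as Galois group, such that for some $n\leq m$
\begin{itemize}
\item the first $n$ Galois groups are non-degenerate and have non-decreasing dimensions,
\item for each $i$ with $n\leq i<m$ there is a $j$ with $\s_j(L_{i+1})\subseteq L_i$.
\end{itemize}
The number $n$ and, up to order, the types of the first $n$ Galois groups are the same for all such towers.
\end{theo}
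\begin{proof}
By \eqref{eq:galois}, the subgroup that fixes $A$ pointwise witnesses that $G$ is expansive. The Galois correspondence matches towers of stable fields with Galois steps and series of $G$, compatibly with the endomorphisms on the factors. By \eqref{eq:galois} again, $\s_j$ is trivial on the Galois group of $L_{i+1}/L_i$ if and only if $\s_j(L_{i+1})\subseteq L_i$. The claims now follow from Theorem~\ref{theo:endo}.
\end{proof}

\end{document}
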